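\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\CP}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\last}{last}

\begin{document}

\title[On the homotopy type of coset posets]{On the homotopy type of coset posets of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coset poset of a two-generator simple group can be contractible. More generally, it can have the homotopy type of any suspension of a countable complex, and its homotopy groups can be any sequence of countable abelian groups. We also show that every acylindrically hyperbolic group has contractible coset poset.
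\end{abstract}
\maketitle

\section{Introduction}

The coset poset $\CP(G)$ of a group $G$ consists of the cosets of the proper subgroups of $G$, ordered by inclusion. Brown studied it in \cite{bro} in connection with the probabilistic zeta function, and asked whether it can be contractible for a finite group. It is known that $\CP(G)$ is
\begin{itemize}
\item a wedge of spheres, up to homotopy, if $G$ is finite and solvable (\cite{bro}),

\smallskip

\item never contractible if $G$ is finite (\cite{sw}),

\smallskip

\item always contractible if $G$ is not finitely generated (\cite{ram}).
\end{itemize}

This leaves the finitely generated infinite groups, which were taken up by Welsch \cite{wel} and by Bux and Welsch \cite{bw}. Their main results concern the cosets of subgroups of finite index. For the contractibility of $\CP(G)$ itself, \cite{bw} reports only partial results. As far as we know, all previous examples of finitely generated groups with contractible coset poset rely on an abundance of finite quotients. Two questions thus remain: whether the subgroups of finite index decide contractibility, and what $\CP(G)$ can look like when there are no proper ones.

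We answer the first question in the negative and show that very little constrains the second. For any countable diagram $A$ of countable abelian groups we construct a two-generator torsion-free simple group whose coset poset is equivalent to the pointed homotopy colimit of the classifying spaces $BA$ (Theorem \ref{main}). In this way we obtain the point, all suspensions of countable complexes, and all sequences of countable abelian groups as homotopy groups (Corollary \ref{types}). We do not classify the homotopy types which occur. Some restriction is unavoidable: a finite group with trivial centre is the fundamental group of the coset poset of a finitely generated infinite simple group exactly when it is a colimit of a countable diagram of countable abelian groups, and this excludes $S_3$ (Proposition \ref{sharp}).

For groups with many quotients the situation is the opposite. We give a criterion for contractibility in terms of maximal subgroups of arbitrary index (Theorem \ref{crit}), which applies to all acylindrically hyperbolic groups. In particular, a hyperbolic group has contractible coset poset if and only if it is infinite (Corollary \ref{hyp}).

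Our simple groups are direct limits of hyperbolic groups, following the scheme of Ol'shanskii \cite{ols}. The small cancellation theory enters only through a theorem of Minasyan \cite{min1}. What we add is a labelling of conjugacy classes, and a way of coning off finite complexes of cosets which respects the labels (Proposition \ref{cone}). The criterion for contractibility rests on the join decomposition of \cite{bro}, considered for infinite groups in \cite{ram}.

\section{Notation and conventions}

The following symbols keep their meaning throughout the paper.

\bigskip

\begin{center}
\begin{tabular}{|c|l|}
\hline \textit{symbols} & \textit{meaning}\\
\hline\hline $G,Q$ & groups. \\
\hline $\Gamma$ & a torsion-free hyperbolic group. \\
\hline $\Ab$ & the category of countable abelian groups. \\
\hline $\Sigma$ & a non-empty countable set of finite sets, closed under \\ & taking subsets and ordered by inclusion. \\
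\hline $\sigma$ & an element of $\Sigma$, possibly empty. \\
\hline $A$ & a functor with values in $\Ab$. \\
\hline $BG$ & the nerve of the group $G$. \\
\hline $EY$ & the simplicial set whose $n$-simplices are all \\ & $(n+1)$-tuples of elements of the set $Y$. \\
\hline $\simeq$ & weak homotopy equivalence. \\ \hline
\end{tabular}
\end{center}

\bigskip

Finite sets are countable, and the trivial group is cyclic. A subgroup $H$ of $G$ is \emph{root-closed} if $g^n\in H$ with $n\neq0$ implies $g\in H$.

Spaces are simplicial sets, and small categories and posets are identified with their nerves. A natural transformation induces a homotopy, so a functor with an adjoint is an equivalence of spaces. We also use Quillen's Theorem A \cite{qui}. Homotopy colimits are those of \cite{bk}. For a diagram $F$ of pointed spaces over a category $I$, the \emph{pointed homotopy colimit} is
$$\hocolim^*_IF=(\hocolim_IF)/I.$$
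It is equivalent to $\hocolim_IF$ when $I$ is contractible.

A simplicial complex with vertex set $Y$ is identified with the subspace of $EY$ formed by the tuples whose entries span a simplex. Two simplicial maps $f,f'\colon L\to K$ are \emph{contiguous} if $f(\rho)\cup f'(\rho)$ is a simplex for each simplex $\rho$ of $L$. Contiguous maps are homotopic.

\section{Coset complexes}

We begin by replacing the coset poset by a complex which only involves finitely generated subgroups.

\begin{defn}
Given a tuple $x=(x_0,\dots,x_n)$ of elements of $G$, let
$$D(x)=\gen{x_i^{-1}x_j\mid 0\leq i,j\leq n}.$$
The \emph{coset complex} $K(G)\subset EG$ consists of the tuples with $D(x)\neq G$.
\end{defn}

The following two statements are standard.

\begin{lem}\label{cover}
Let $(K_p)_{p\in P}$ be an increasing family of subspaces of $K$ indexed by a poset. Suppose that for each simplex $x$ of $K$ the set $P_x=\{p\mid x\in K_p\}$ has a least element. Then $\hocolim_PK_p\simeq K$.
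\end{lem}

\begin{proof}
The homotopy colimit is the diagonal of a bisimplicial set whose $n$-th row is the disjoint union of the nerves of the posets $P_x$, for $x$ an $n$-simplex of $K$. These nerves are contractible, so the projection to $K$ is an equivalence on each row, and hence on the diagonal.
\end{proof}

\begin{prop}\label{model}
For any group $G$ we have $K(G)\simeq\CP(G)$.
\end{prop}

\begin{proof}
The least coset containing the entries of $x$ is $x_0D(x)$. Therefore Lemma \ref{cover} applies to the subspaces $Ec\subset K(G)$, $c\in\CP(G)$. Each of them is contractible, so their homotopy colimit is equivalent to $\CP(G)$.
\end{proof}

If $G$ is not finitely generated then $K(G)=EG$, which is the observation of \cite{ram} quoted in the introduction.

\section{Labelled hyperbolic groups}

In this section we fix $\Sigma$ and a functor $A\colon\Sigma\to\Ab$, and we define the finite stages of our construction.

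We use the following facts about a torsion-free hyperbolic group $\Gamma$, see \cite{bh} III.$\Gamma$.3. Virtually cyclic subgroups are cyclic. The centralizer of a non-trivial element is infinite cyclic and root-closed. A subgroup is quasiconvex if and only if it is finitely generated and undistorted, and cyclic subgroups are quasiconvex. Moreover, a quasiconvex subgroup which contains an infinite normal subgroup of $\Gamma$ has finite index, see \cite{ks}.

\begin{defn}\label{lab}
A \emph{labelled group} is a non-cyclic torsion-free hyperbolic group $\Gamma$ together with the following data:
\begin{itemize}
\item[] \textit{subgroups:} a non-empty finite set $\HH$ of subgroups of $\Gamma$. A subgroup or an element is called \emph{small} if it lies in a conjugate of a member of $\HH$;

\smallskip

\item[] \textit{labels:} for each small element $g$, a pair $s(g)\in\Sigma$, $e(g)\in A(s(g))$, which depends only on the conjugacy class of $g$.
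\end{itemize}
If $s(g)\subset\sigma$ we write $e_\sigma(g)$ for the image of $e(g)$ in $A(\sigma)$. For a small subgroup $D$ we put $s(D)=\bigcup_{g\in D}s(g)$. We require that
\begin{itemize}
\item[(L1)] each $H\in\HH$ is free, quasiconvex and root-closed;
\item[(L2)] $s(1)=\emptyset$, and for each $H\in\HH$ the set $s(H)$ belongs to $\Sigma$ and the map $e_{s(H)}\colon H\to A(s(H))$ is a homomorphism;
\item[(L3)] each finitely generated small subgroup $D$ lies in a conjugate of some $H\in\HH$ with $s(H)=s(D)$.
\end{itemize}
A \emph{morphism} $\varphi\colon\Gamma\to\Gamma'$ of labelled groups is a homomorphism which maps each small subgroup injectively onto a small subgroup and preserves the labels of small elements.
\end{defn}

It is enough to check the conditions for a morphism on the members of $\HH$. Notice that small subgroups are free. By (L2) and (L3), if $D$ is finitely generated and small then $s(D)\in\Sigma$, and $e_\sigma$ is a homomorphism on $D$ whenever $s(D)\subset\sigma$.

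\begin{defn}\label{cov}
For a labelled group $\Gamma$ and $\sigma\in\Sigma$, let $\Kt_\sigma(\Gamma)$ be the simplicial complex with vertex set $\Gamma\times A(\sigma)$ in which $(x_0,a_0),\dots,(x_n,a_n)$ span a simplex if
\begin{equation}\label{simplex}
D(x)\text{ is small},\qquad s(D(x))\subset\sigma,\qquad e_\sigma(x_i^{-1}x_j)=a_j-a_i\ \text{ for all }i,j.
\end{equation}
\end{defn}

A morphism of labelled groups induces a simplicial map between these complexes.

We will form quotients by means of the following result.

\begin{thm}[Minasyan]\label{min}
Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group and let $U$ be the union of finitely many quasiconvex subgroups $H_1,\dots,H_m$. Let $S$ be a non-cyclic subgroup such that $S\cap gH_ig^{-1}$ has infinite index in $S$ for all $g\in\Gamma$ and all $i$. Then there is an epimorphism $\varphi\colon\Gamma\to\Gamma'$ onto a non-cyclic torsion-free hyperbolic group such that
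\begin{enumerate}
\item $\varphi(S)=\Gamma'$,
\item $\varphi$ is injective on $U$ and each $\varphi(H_i)$ is quasiconvex,
\item two elements of $U$ with conjugate images are conjugate in $\Gamma$,
\item for $h\in U$, the centralizer of $\varphi(h)$ is the image of the centralizer of $h$.
\end{enumerate}
\end{thm}

This is the torsion-free case of \cite{min1} Theorem 1, which has two hypotheses on $S$. The first is that $S$ is a $\Gamma$-subgroup in the sense of \cite{ols}. This holds for every non-cyclic subgroup, since $\Gamma$ is torsion-free. The second is that $S$ is not covered by finitely many sets $gU^{-1}Ug'$. This follows from the condition on the indices by \cite{min2}.

\begin{lem}\label{onto}
Let $S$ be a subgroup of a labelled group $\Gamma$ which is neither small nor cyclic. There is a morphism of labelled groups $\varphi\colon\Gamma\to\Gamma'$ with $\varphi(S)=\Gamma'$.
\end{lem}

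\begin{proof}
If $S\cap gHg^{-1}$ had finite index in $S$ for some $H\in\HH$, then $S$ would lie in $gHg^{-1}$, because $H$ is root-closed. Hence Theorem \ref{min} applies to the members of $\HH$. Let $\HH'=\{\varphi(H)\mid H\in\HH\}$. For $h\in H\in\HH$ we give each conjugate of $\varphi(h)$ the label of $h$. This is well defined by (3).

The groups $\varphi(H)$ are free and quasiconvex by (2). Suppose that $\gamma^n=\varphi(h)$ with $n\neq0$ and $h\in H$. If $h=1$ then $\gamma=1$. Otherwise (4) gives $\gamma=\varphi(c)$ with $c$ in the centralizer of $h$, which is infinite cyclic. A non-zero power of $c$ is then a power of $h$, so $c\in H$. This proves (L1).

Axiom (L2) is inherited from $\Gamma$. A finitely generated small subgroup of $\Gamma'$ is conjugate to $\varphi(D)$ for a finitely generated $D\subset H\in\HH$, so (L3) is inherited as well.
\end{proof}

\begin{lem}\label{cyclic}
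Let $g$ be an element of a labelled group $\Gamma$. One can enlarge $\HH$ and extend the labels so that $g$ becomes small.
\end{lem}

\begin{proof}
Suppose that $g$ is not small, and let $C$ be its centralizer. No non-trivial element of $C$ is small, since the members of $\HH$ are root-closed. We add $C$ to $\HH$ and give the label $(\emptyset,0)$ to all conjugates of its elements. The three axioms are immediate.
\end{proof}

\section{The realization theorem}

The next proposition is the main step of the paper. We would like to contract a finite subcomplex of $\Kt_\sigma(\Gamma)$ by joining it to one new free generator. However, the cosets spanned by two disjoint simplices may meet, and the labels required by the two simplices would then conflict. We therefore first move each vertex to a new generator of its own.

\begin{prop}\label{cone}
Let $\Gamma$ be a labelled group which is not free, and let $L$ be a non-empty finite subcomplex of $\Kt_\sigma(\Gamma)$. There is a surjective morphism of labelled groups $\Gamma\to\Gamma'$ such that the induced map $L\to\Kt_\sigma(\Gamma')$ is nullhomotopic.
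\end{prop}

\begin{proof}
Let $V$ be the vertex set of $L$, and write $\nu=(x_\nu,a_\nu)$ for $\nu\in V$. Let $F$ be the free group on symbols $t_\nu$, $\nu\in V$, and put
$$\Gamma^+=\Gamma*F,\qquad u_\nu=x_\nu^{-1}t_\nu.$$
The group $\Gamma^+$ is torsion-free and hyperbolic, and it is also the free product of $\Gamma$ with the free group on the $u_\nu$. We call an element of $\Gamma^+$ \emph{old} if it is conjugate into $\Gamma$. We will use the homomorphisms
\begin{align*}
r&\colon\Gamma^+\longrightarrow\Gamma, & r|_\Gamma&=1_\Gamma, & r(t_\nu)&=x_\nu,\\
\beta&\colon\Gamma^+\longrightarrow A(\sigma), & \beta|_\Gamma&=0, & \beta(t_\nu)&=a_\nu.
\end{align*}

\smallskip\noindent\textit{The subgroups.} For each simplex $\rho\subset V$ of $L$ choose, by (L3), a conjugate $H_\rho$ of a member of $\HH$ which contains the elements $x_\nu^{-1}x_\mu$, $\nu,\mu\in\rho$, and satisfies $s(H_\rho)\subset\sigma$. Define
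$$P_\rho=H_\rho*\gen{u_\nu\mid\nu\in\rho},\qquad R=\gen{t_\nu^{-1}t_\mu\mid\nu,\mu\in V}.$$
Let $\HH^+$ consist of the members of $\HH$, the groups $P_\rho$ and the group $R$. Notice that $r(P_\rho)=H_\rho$.

All these groups are free of finite rank. Both $\Gamma$ and $R$ are free factors of $\Gamma^+$, so $R$ and the members of $\HH$ are quasiconvex and root-closed in $\Gamma^+$. The group $P_\rho$ is undistorted, because $H_\rho$ is undistorted in $\Gamma$ and word length in a free product is the sum of the lengths of the syllables.

To see that $P_\rho$ is root-closed, let $T$ be the Bass--Serre tree of $\Gamma^+$ as a multiple HNN extension of $\Gamma$ with stable letters $u_\nu$. The edge stabilizers are trivial and the elliptic elements are the old ones. The corresponding tree $T_\rho$ of $P_\rho$ is a subtree of $T$. Two edges of $T_\rho$ in the same $\Gamma^+$-orbit lie in the same $P_\rho$-orbit.

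Let $1\neq w^n\in P_\rho$. If $w^n$ is hyperbolic then its axis lies in $T_\rho$ and is preserved by $w$. So $w$ acts on an edge of the axis as some element of $P_\rho$ does, and therefore $w\in P_\rho$. If $w^n$ is elliptic then it fixes a unique vertex, which lies in $T_\rho$ and is fixed by $w$. After conjugating in $P_\rho$ we have $w\in\Gamma$ and $w^n\in H_\rho$, hence $w\in H_\rho$. This proves (L1).

A finitely generated group of elliptic elements fixes a vertex (\cite{ser} I.6.5). Applied to $T_\rho$, this gives:
\begin{itemize}
\item[($*$)] a finitely generated subgroup of $P_\rho$ all of whose elements are old is conjugate in $P_\rho$ to a subgroup of $H_\rho$.
\end{itemize}
The only old element of $R$ is $1$.

\smallskip\noindent\textit{The labels.} Let $w\in\Gamma^+$ be small. If $w$ is old then, by what we have just seen, it is conjugate to a small element of $\Gamma$. This element is unique up to conjugacy in $\Gamma$, and we give its label to $w$. If $w$ is not old we put $s(w)=\sigma$ and
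\begin{equation}\label{newlabel}
e(w)=\begin{cases}e_\sigma(r(w)) & \text{if $w$ is conjugate into some $P_\rho$,}\\ \beta(w) & \text{if $w$ is conjugate into $R$.}\end{cases}
\end{equation}
Each expression depends only on the conjugacy class of $w$, and the first one does not involve $\rho$. We must check that they agree when both apply.

So let $1\neq w\in R$ be conjugate into $P_\rho$. The group $P_\rho$ lies in $\Gamma*\gen{t_\nu\mid\nu\in\rho}$. Projecting onto $F$, we see that the cyclic reduction of $w$ involves only letters $t_\nu$ with $\nu\in\rho$. The reduced word of an element of $R$ has even length and alternating exponents, and so does its cyclic reduction. Hence $w$ is conjugate to an element of
$$R_\rho=\gen{t_\nu^{-1}t_\mu\mid\nu,\mu\in\rho}.$$
Since $r(R_\rho)\subset H_\rho$, the map $e_\sigma r$ is a homomorphism on $R_\rho$. It agrees with $\beta$ on the generators, because \eqref{simplex} gives
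$$e_\sigma(r(t_\nu^{-1}t_\mu))=e_\sigma(x_\nu^{-1}x_\mu)=a_\mu-a_\nu=\beta(t_\nu^{-1}t_\mu).$$
Thus \eqref{newlabel} is consistent.

By ($*$), an old element $w\in P_\rho$ is conjugate to $r(w)$. It follows that $s(P_\rho)=\sigma$ and that
\begin{equation}\label{homs}
e_\sigma=e_\sigma r\ \text{ on }P_\rho,\qquad e_\sigma=\beta\ \text{ on }R.
\end{equation}
Also $s(R)=\sigma$ unless $R$ is trivial. This proves (L2).

For (L3), let $D$ be a finitely generated subgroup of $P_\rho$ or of $R$. If some element of $D$ is not old then $s(D)=\sigma$, and we take $P_\rho$ or $R$ itself. Otherwise $D$ is conjugate to a small subgroup of $\Gamma$, and we use (L3) for $\Gamma$. We conclude that $\Gamma^+$ is a labelled group and that the inclusion $\Gamma\subset\Gamma^+$ is a morphism.

\smallskip\noindent\textit{The homotopy.} Let $\rho$ be a simplex of $L$. The elements $x_\nu$ and $t_\nu$, $\nu\in\rho$, all lie in one left coset of $P_\rho$, and $r(x_\nu)=r(t_\nu)=x_\nu$. By \eqref{homs} the vertices $(x_\nu,a_\nu)$ and $(t_\nu,a_\nu)$, $\nu\in\rho$, span a simplex of $\Kt_\sigma(\Gamma^+)$. Hence the inclusion of $L$ is contiguous to the map $\nu\mapsto(t_\nu,a_\nu)$. Again by \eqref{homs}, the vertices $(t_\nu,a_\nu)$, $\nu\in V$, span a single simplex. Therefore $L\to\Kt_\sigma(\Gamma^+)$ is nullhomotopic.

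Finally, the subgroup $\Gamma$ of $\Gamma^+$ is not free, so it is neither small nor cyclic. Lemma \ref{onto} gives a morphism $\Gamma^+\to\Gamma'$ whose restriction to $\Gamma$ is surjective.
\end{proof}

\begin{thm}\label{main}
Let $I$ be a category with countably many morphisms and let $A\colon I\to\Ab$ be a functor. There is a torsion-free simple group $G$, generated by two elements, whose proper subgroups are locally free and such that
$$\CP(G)\simeq\hocolim^*_IBA.$$
\end{thm}

\begin{proof}
By Lemma \ref{subdiv} below we may assume that $I=\Sigma$. This poset has a least element, so it is enough to realize $\hocolim_\Sigma BA$.

Let $\Gamma_0$ be a two-generator torsion-free hyperbolic group which is not free. For instance, take a one-relator $C'(1/6)$ group whose relator is long and is not a proper power. Since the free group of rank two is Hopfian, no non-cyclic quotient of $\Gamma_0$ is free. We label $\Gamma_0$ by letting $\HH$ consist of the trivial subgroup, with label $(\emptyset,0)$.

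We construct surjective morphisms of labelled groups
$$\Gamma_0\longrightarrow\Gamma_1\longrightarrow\Gamma_2\longrightarrow\cdots$$
by running through the following countably many tasks, each of them infinitely often. In each task we describe the step from $\Gamma_k$ to $\Gamma_{k+1}$. When no step is prescribed we take the identity.
\begin{itemize}
\item[(T1)] \textit{A finitely generated subgroup of $\Gamma_0$.} If its image in $\Gamma_k$ is cyclic, we make it small by Lemma \ref{cyclic}. If the image is neither cyclic nor small, we map it onto $\Gamma_{k+1}$ by Lemma \ref{onto}.

\smallskip

\item[(T2)] \textit{An element of $\Gamma_0$.} If its image in $\Gamma_k$ is non-trivial, we map the normal closure $S$ of this image onto $\Gamma_{k+1}$ by Lemma \ref{onto}.

\smallskip

\item[(T3)] \textit{An element $\sigma\in\Sigma$ and a non-empty finite simplicial complex with vertices in $\Gamma_0\times A(\sigma)$.} If its image in $\Gamma_k\times A(\sigma)$ is a subcomplex of $\Kt_\sigma(\Gamma_k)$, we apply Proposition \ref{cone} to this subcomplex.
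\end{itemize}
Let us check that Lemma \ref{onto} applies in (T2). Cyclic subgroups of $\Gamma_k$ have infinite index. So do the members of $\HH$, because a root-closed subgroup of finite index is the whole group, and $\Gamma_k$ is not free. All these subgroups are quasiconvex, so none of them contains the infinite normal subgroup $S$.

Let $G$ be the direct limit. It is generated by two elements. It is non-trivial, since otherwise some $\Gamma_k$ would be trivial. It is torsion-free because each $\Gamma_k$ is, and it is simple by (T2). In particular $G$ is not free. Small subgroups of $\Gamma_k$ embed in $G$, so their images are free, and hence proper. Together with (T1) this gives:
\begin{itemize}
\item[($**$)] a finitely generated subgroup of $\Gamma_0$ has proper image in $G$ if and only if its image in $\Gamma_k$ is small for all large $k$.
\end{itemize}
Thus the proper subgroups of $G$ are locally free.

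Every element of $\Gamma_0$ is eventually small, and from then on its label does not change. Two elements with the same image in $G$ have the same image in some $\Gamma_k$. So each $g\in G$ receives a well-defined label $(s(g),e(g))$. By ($**$), if $D$ is a finitely generated proper subgroup of $G$ then $s(D)\in\Sigma$, and $e_\sigma$ is a homomorphism on $D$ whenever $s(D)\subset\sigma$.

Let $K_\sigma\subset K(G)$ consist of the simplices $x$ with $s(D(x))\subset\sigma$. The least $\sigma$ with $x\in K_\sigma$ is $s(D(x))$. Proposition \ref{model} and Lemma \ref{cover} give
$$\CP(G)\simeq K(G)\simeq\hocolim_\Sigma K_\sigma.$$
There are maps, natural in $\sigma$,
\begin{equation}\label{class}
K_\sigma\longrightarrow BA(\sigma),\qquad x\longmapsto\bigl(e_\sigma(x_0^{-1}x_1),\dots,e_\sigma(x_{n-1}^{-1}x_n)\bigr).
\end{equation}
It remains to show that they are equivalences.

Define $\Kt_\sigma(G)$ as in Definition \ref{cov}, with ``proper'' in place of ``small''. The group $A(\sigma)$ acts freely on this space by translation, with quotient $K_\sigma$. The map \eqref{class} is the quotient of the equivariant projection $\Kt_\sigma(G)\to EA(\sigma)$. Hence it is enough to prove that $\Kt_\sigma(G)$ is contractible.

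Let $L$ be a non-empty finite subcomplex of $\Kt_\sigma(G)$, and lift its vertices to $\Gamma_0\times A(\sigma)$. By ($**$) and the definition of the labels on $G$, this defines a simplicial map $L\to\Kt_\sigma(\Gamma_k)$ for all large $k$. The corresponding task (T3) is carried out for some such $k$, and then $L\to\Kt_\sigma(\Gamma_{k+1})$ is nullhomotopic. Composing with $\Kt_\sigma(\Gamma_{k+1})\to\Kt_\sigma(G)$, we see that the inclusion of $L$ is nullhomotopic. Since $\Kt_\sigma(G)$ is non-empty, it is contractible.
\end{proof}

\begin{lem}\label{subdiv}
For $I$ and $A$ as in Theorem \ref{main} there are a poset $\Sigma$ as in Section 2 and a functor $A'\colon\Sigma\to\Ab$ with $\hocolim^*_\Sigma BA'\simeq\hocolim^*_IBA$.
\end{lem}

\begin{proof}
A functor $u$ is \emph{homotopy terminal} if all comma categories $i\!\downarrow\!u$ are contractible. Restriction along such a functor preserves pointed homotopy colimits, see \cite{hir} 19.6.7.

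Let $J$ have the objects $(i,n)$ with $i\in I$ and $n\geq0$. Its non-identity morphisms $(i,n)\to(j,m)$ are the morphisms $i\to j$ if $n<m$, and there are none otherwise. The projection $J\to I$ is homotopy terminal. Indeed, the comma category under $i$ has objects $(f\colon i\to j,\,n)$, and the shift $n\mapsto n+1$ receives natural transformations from the identity and from the constant functor at $(1_i,0)$.

Now let $J$ be any category with no cycles of non-identity morphisms. Let $\Sd J$ be the poset of non-degenerate simplices of its nerve, and let $\last\colon\Sd J\to J$ take the last vertex. We claim that this functor is homotopy terminal. Since $j\!\downarrow\!J$ has an initial object, it is enough to apply Theorem A to the functor $j\!\downarrow\!\last\to j\!\downarrow\!J$. Its comma category over $f\colon j\to k$ consists of the simplices $c$ together with a factorization
$$j\longrightarrow\last(c)\stackrel{g}{\longrightarrow}k$$
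of $f$. Appending $g$ to $c$, unless $g$ is an identity, defines an endofunctor. It receives natural transformations from the identity and from the constant functor at the vertex $k$. This proves the claim.

We obtain homotopy terminal functors $\Sd\Sd J\to\Sd J\to J\to I$. The poset $\Sd\Sd J$ consists of the non-empty finite chains in $\Sd J$. Let $\Sigma$ be obtained by adding the empty chain, and let $A'$ be the restriction of $A$, extended by $A'(\emptyset)=0$. The new object contributes only the base point to the pointed homotopy colimit.
\end{proof}

\begin{cor}\label{types}
Each of the following is the homotopy type of the coset poset of a two-generator torsion-free simple group:
\begin{enumerate}
\item the point;
\item the suspension of any non-empty countable CW-complex;
\item a product of Eilenberg--Mac Lane spaces $K(\pi_n,n)$, $n\geq1$, for any sequence of countable abelian groups $\pi_n$.
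\end{enumerate}
\end{cor}

\begin{proof}
For (1) take $A=0$.

For (2) we may start from a countable simplicial complex $X$ with a vertex $v$. Let $I$ be the poset of its non-empty simplices, and let $I_0$ consist of those which contain $v$. Put $A=\Z$ on $I\setminus I_0$, with identity maps, and $A=0$ on $I_0$. Since $I_0$ is upward closed, the formula for homotopy colimits gives
$$\hocolim^*_IBA=(I/I_0)\wedge B\Z.$$
Here $I$ is the barycentric subdivision of $X$, and $I_0$ has a least element. So this space is the suspension of $X$.

For (3) let $I=\Delta^{\mathrm{op}}$, and let $A$ be the simplicial abelian group which corresponds under the Dold--Kan equivalence to the chain complex with $\pi_{n+1}$ in degree $n$ and zero differential. The homotopy colimit is the diagonal of $BA$ (\cite{bk} XII). This is a connected simplicial abelian group with $n$-th homotopy group $\pi_n$.
\end{proof}

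\begin{exm}
\begin{enumerate}
\item There is a finitely generated group with no proper subgroup of finite index whose coset poset is contractible, and another one whose coset poset is $S^1$. Thus contractibility is not determined by the subgroups of finite index.

\item Every sphere $S^n$, $n\geq1$, occurs, and so do $\mathbb{R}P^\infty$ and $\mathbb{C}P^\infty$.

\item Wedges of Moore spaces are suspensions. Hence the coset poset of a two-generator simple group can be simply connected with arbitrary countable homology groups in all degrees $\geq2$. In particular there are continuum many homotopy types.
\end{enumerate}
\end{exm}

Abelian groups appear in Theorem \ref{main} because the labels have to be invariant under conjugation. The next result shows that this is not merely a feature of our method.

\begin{prop}\label{sharp}
Let $\pi$ be a finite group with trivial centre. The following conditions are equivalent:
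\begin{enumerate}
\item $\pi\cong\pi_1\CP(G)$ for some finitely generated infinite simple group $G$;
\item $\pi$ is the colimit, in the category of groups, of a countable diagram of countable abelian groups.
\end{enumerate}
They fail for the symmetric group $S_3$.
\end{prop}

\begin{proof}
The fundamental group of $\hocolim^*_IBA$ is the colimit of $A$ in the category of groups. So (2) implies (1) by Theorem \ref{main}.

Assume (1). As $G$ is not cyclic, $K(G)$ is connected. The group $G$ acts freely on it by left translation. The quotient has one vertex, and its fundamental group $\widehat G$ has generators $[g]$, $g\in G$, and relations $[g][g']=[gg']$ whenever $\gen{g,g'}\neq G$. We get an extension
$$1\longrightarrow\pi\longrightarrow\widehat G\longrightarrow G\longrightarrow1.$$
Since $G$ has no non-trivial finite quotient, its outer action on $\pi$ is trivial. Since $\pi$ has trivial centre, $\widehat G=\pi\times Z$, where the centralizer $Z$ of $\pi$ maps isomorphically onto $G$.

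The group $G$ also acts on $\widehat G$ by $h\cdot[g]=[hgh^{-1}]$. This action lifts conjugation in $G$, so it preserves $\pi$ and $Z$. It is trivial on the finite group $\pi$, and it is conjugation on the perfect group $Z\cong G$. Hence the largest quotient of $\widehat G$ on which it is trivial is $\pi$.

By the presentation of $\widehat G$, this quotient is the colimit of the finitely generated proper subgroups of $G$ along all the maps between them which are given by conjugation in $G$. These maps include the inner automorphisms, so each subgroup may be replaced by its abelianization. This proves (2).

Finally, let $W=\Z/3*\Z/2*\Z/2*\Z/2$ be the free product of the four subgroups of prime order of $S_3$. Every homomorphism from an abelian group to $S_3$ has image in one of them, so it has a canonical lift to $W$. If $S_3$ satisfied (2), these lifts would define a section of $W\to S_3$. But the finite subgroups of $W$ are cyclic.
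\end{proof}

\section{Quotients and contractibility}

We now turn to groups with many normal subgroups. For $N\trianglelefteq G$, let $\CP(G,N)$ be the poset of those cosets in $\CP(G)$ which map onto $G/N$. The following decomposition is due to Brown \cite{bro} for finite groups, see also \cite{ram}. We include a proof which makes no finiteness assumption.

\begin{prop}\label{join}
The poset $\CP(G)$ is equivalent to the join $\CP(G/N)*\CP(G,N)$.
\end{prop}

\begin{proof}
Let $q\colon G\to Q=G/N$ be the projection. Let $c$ be either $G$ or an element of $\CP(G,N)$, and let $\CP_0(c)$ be the poset of cosets contained in $c$ which do not map onto $Q$. The map $q\colon\CP_0(c)\to\CP(Q)$ has the right adjoint $d\mapsto c\cap q^{-1}(d)$, so it is an equivalence. Hence so is the inclusion $\CP_0(c)\subset\CP_0(G)$.

We regard the join as the poset in which $\CP(Q)$ lies below $\CP(G,N)$. Define $f\colon\CP(G)\to\CP(Q)*\CP(G,N)$ to be $q$ on $\CP_0(G)$ and the identity on $\CP(G,N)$. For $d\in\CP(Q)$, the poset $\{y\mid f(y)\leq d\}$ has the greatest element $q^{-1}(d)$. For $c\in\CP(G,N)$, the poset $\{y\mid f(y)\leq c\}$ is the union of the downward closed subposets $\CP_0(G)$ and $\CP(G)_{\leq c}$. The second one is contractible, and their intersection $\CP_0(c)$ includes into the first one by an equivalence. So the union is contractible, and Theorem A applies.
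\end{proof}

Recall that the \emph{core} of a subgroup is the intersection of its conjugates.

\begin{thm}\label{crit}
Let $M_1,M_2,\dots$ be maximal subgroups of $G$, and let $N_k$ be the intersection of the cores of $M_1,\dots,M_k$. If $N_{k+1}\neq N_k$ for all $k$, then $\CP(G)$ is contractible.
\end{thm}

\begin{proof}
The normal subgroup $N_k$ is not contained in $M_{k+1}$, so $M_{k+1}N_k=G$. Thus $M_{k+1}/N_{k+1}$ is a proper subgroup of $G/N_{k+1}$ which maps onto $G/N_k$. By Proposition \ref{join}, $\CP(G/N_{k+1})$ is equivalent to the join of $\CP(G/N_k)$ with a non-empty space. As $\CP(G/N_1)$ is non-empty, $\CP(G/N_k)$ is $(k-2)$-connected. One more application of Proposition \ref{join} shows that $\CP(G)$ is $(k-2)$-connected for every $k$.
\end{proof}

\begin{cor}\label{ah}
The coset poset of $G$ is contractible in each of the following cases:
\begin{enumerate}
\item $G$ has infinitely many maximal subgroups of finite index;
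\item $G$ has infinitely many maximal normal subgroups;
\item $G$ is acylindrically hyperbolic.
\end{enumerate}
\end{cor}

\begin{proof}
By the observation after Proposition \ref{model} we may assume that $G$ is finitely generated.

In case (1) we choose the $M_k$ of finite index, one at a time. This is possible because $N_k$ has finite index, and so lies in only finitely many subgroups.

In case (2), each maximal normal subgroup lies in a maximal subgroup and is its core. A finite intersection of maximal normal subgroups lies in only finitely many of them, since the quotient is a finite product of simple groups. So we can again choose the $M_k$ one at a time.

For (3) we use that two finitely generated acylindrically hyperbolic groups have a common acylindrically hyperbolic quotient (\cite{hul} Corollary 1.6). Let $S$ be a finitely generated infinite simple group. Then $G$ and $S*S$ have a common non-trivial quotient, hence a common simple quotient, and the latter contains a copy of $S$. There are uncountably many such groups $S$, for instance by Corollary \ref{types}. Each quotient of $G$ has only countably many finitely generated subgroups. Therefore $G$ has uncountably many simple quotients, and (2) applies.
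\end{proof}

\begin{rem}
Case (1) belongs to the circle of results of \cite{wel} and \cite{bw}, and we claim no novelty for it. Cases (2) and (3) do not require any finite quotient.
\end{rem}

\begin{cor}\label{hyp}
A hyperbolic group has contractible coset poset if and only if it is infinite.
\end{cor}

\begin{proof}
A non-elementary hyperbolic group is acylindrically hyperbolic. An infinite elementary one maps onto $\Z$ or onto the infinite dihedral group, so it falls under Corollary \ref{ah} (1). The finite case is the theorem of Shareshian and Woodroofe \cite{sw}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bk} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math., vol. 304, Springer, 1972.

\bibitem{bh} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss., vol. 319, Springer, 1999.

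\bibitem{bro} K. S. Brown, \emph{The coset poset and probabilistic zeta function of a finite group}, J. Algebra \textbf{225} (2000), 989--1012.

\bibitem{bw} K.-U. Bux and C. Welsch, \emph{Coset posets of infinite groups}, arXiv:1910.05638.

\bibitem{hir} P. S. Hirschhorn, \emph{Model categories and their localizations}, Math. Surveys Monogr., vol. 99, Amer. Math. Soc., 2003.

\bibitem{hul} M. Hull, \emph{Small cancellation in acylindrically hyperbolic groups}, Groups Geom. Dyn. \textbf{10} (2016), 1077--1119.

\bibitem{ks} I. Kapovich and H. Short, \emph{Greenberg's theorem for quasiconvex subgroups of word hyperbolic groups}, Canad. J. Math. \textbf{48} (1996), 1224--1244.

\bibitem{min1} A. Minasyan, \emph{On residualizing homomorphisms preserving quasiconvexity}, Comm. Algebra \textbf{33} (2005), 2423--2463.

\bibitem{min2} A. Minasyan, \emph{Some properties of subsets of hyperbolic groups}, Comm. Algebra \textbf{33} (2005), 909--935.

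\bibitem{ols} A. Yu. Ol'shanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. \textbf{3} (1993), 365--409.

\bibitem{qui} D. Quillen, \emph{Higher algebraic $K$-theory. I}, Lecture Notes in Math., vol. 341, Springer, 1973, pp. 85--147.

\bibitem{ram} D. A. Ramras, \emph{Connectivity of the coset poset and the subgroup poset of a group}, J. Group Theory \textbf{8} (2005), 719--746.

\bibitem{ser} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{sw} J. Shareshian and R. Woodroofe, \emph{Order complexes of coset posets of finite groups are not contractible}, Adv. Math. \textbf{291} (2016), 758--773.

\bibitem{wel} C. Welsch, \emph{Subgroup graph methods for presentations of finitely generated groups and the connectivity of associated simplicial complexes}, arXiv:1603.06804.

\end{thebibliography}
\end{document}
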